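\documentclass{amsart}
\usepackage{amssymb,booktabs,enumerate}
\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\pp{{\mathbb P}}
\def\ff{{\mathbb F}}
\def\G{{\mathcal G}}
\def\n{{\mathfrak n}}
\def\Sym{\operatorname{Sym}}
\def\Pic{\operatorname{Pic}}

\begin{document}
\title[Cox rings of jacobian rational elliptic surfaces]{Minimal presentations of Cox rings of jacobian rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the number of minimal relations, in every degree, of the Cox ring of any jacobian rational elliptic surface, extremal or not. The relations have degree at most six on a fiber, and this bound is optimal. As an application we give explicit minimal presentations for the three extremal surfaces left open by Artebani, Garbagnati and Laface.
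\end{abstract}
\maketitle

\section*{Introduction}
Let $\pi:X\to\pp^1$ be a relatively minimal elliptic fibration with a section, where $X$ is a smooth complex projective rational surface. Let $F=-K_X$ be the class of a fiber. For $D\in\Pic(X)$ we put $d(D)=F\cdot D$ and denote by $g(D)$ the arithmetic genus. We study the relations of the Cox ring
\[
R=R(X)=\bigoplus_{D\in\Pic(X)}R_D,\qquad R_D=H^0(X,\mathcal O_X(D)).
\]
This ring is finitely generated exactly when the Mordell--Weil group is finite \cite{AL}, that is, for the extremal surfaces classified in \cite{MP}. For these, Artebani, Garbagnati and Laface \cite{AGL} found generators of $R$. They computed the relations case by case, except for $X_{8211}$, $X_{9111}$ and $X_{4422}$. Degrees of generators were later studied for extremal Halphen surfaces and weak del Pezzo surfaces in \cite{AP}, and for elliptic surfaces of Kodaira dimension one in \cite{LL}. The relations are known to be quadratic for del Pezzo surfaces \cite{LV,TVV}, and they have been computed for many individual rational surfaces \cite{De,HKL}.

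Our purpose is to determine the minimal relations for all $X$ at once. Fix a minimal set of homogeneous generators of $R$, possibly infinite; it is described in Theorem \ref{gen}. Let $b(D)$ be the number of minimal relations of degree $D$. Let $q(D)$ be the number of monomials of degree $D$ which are products of two generators, neither of degree $F$. The remaining notation is introduced in Section 1.

\begin{mainthm}
If $D$ is not nef, then $b(D)=0$. If $D$ is nef, then
\[
b(D)=\begin{cases}q(D)&\text{if } g(D)\geq1,\\ 0&\text{if } g(D)\leq 0,\end{cases}
\]
except in the following cases.
\begin{enumerate}[\rm(i)]
\item $D$ is $F$ or a conic class. Then $b(D)=\max(\nu-2,0)$, where $\nu$ is the number of reducible members of $|D|$.
\item $D$ is a plane class or a cone class, $D^\perp$ has exactly three connected components, and a curve $\Theta$ with $D\cdot\Theta=1$ meets all of them. Then $b(D)=1$.
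\item $D=\omega_D$ and $n(D)=2$. Then $b(D)=q'+s-1$, where $q'$ is the number of pairs of sections with sum $D$. If the $(-2)$-curves of $Y_D$ all come from one fiber of $\pi$, then $s\geq0$ is the number of connected components of their union; otherwise $s=1$.
\item $D=\omega_D$, the only reducible fiber of $\pi$ has type ${\rm IV}^*$, ${\rm III}^*$ or ${\rm II}^*$, and $X\to Y_D$ contracts exactly a section and the arm of this fiber which it meets. Then $d(D)=3,4,6$ respectively, and $b(D)=1$.
\item $D=2F+2E$ for a section $E$, and $\pi$ has no reducible fibers. Then $b(D)=119$.
\end{enumerate}
\end{mainthm}

When $g(D)\ge 1$ and $D$ is not one of the exceptions, each monomial counted by $q(D)$ equals in $R$ a combination of monomials which are not counted. These equalities are the minimal relations of degree $D$. The proof relies on the pencil $|-K_X|$, so it does not cover elliptic fibrations without a section.

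The paper is organized as follows.

Section 1 collects facts on linear systems and Cox rings.

In Section 2 we study the divisors disjoint from a given section and deduce a list of generators. Finding generators by restriction to an orthogonal curve is the method of \cite{AGL}; a monoid of divisors disjoint from a section is used for this purpose in \cite{LL}.

Section 3 proves the theorem. If $D$ is orthogonal to a section we count relations by connected components, as is done for semigroup rings \cite{BCMP}. Otherwise we adapt the idea of capturing generators from \cite{LV,TVV}.

Section 4 gives the optimal degree bounds and treats $X_{4422}$, $X_{8211}$ and $X_{9111}$. Their equations are listed in Section 5.

\section{Basic setup}
\subsection{Elliptic surfaces}
We refer to \cite{SS} for elliptic surfaces and Kodaira's list of fibers, and to \cite[Chapter 8]{Do} for weak del Pezzo surfaces. The negative curves of $X$ are the sections, which are $(-1)$-curves, and the components of the reducible fibers, which are $(-2)$-curves. We write $x_C$ for the element of $R$ defining a curve $C$, and $u,v$ for a basis of $R_F$. The \emph{length} of an effective divisor is its number of components counted with multiplicity, and \emph{reducible} means of length at least two.

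For a nef class $D$, let $D^\perp$ be the union of the negative curves orthogonal to $D$. A member of $|D|$ which meets a connected component of $D^\perp$ contains it.

A \emph{conic class} $Q$ is the class of a fiber of a ruling $X\to\pp^1$. A \emph{plane class} $L$, respectively a \emph{cone class} $H$, is the pull-back of the hyperplane class under a birational morphism onto $\pp^2$, respectively onto the quadric cone. A reducible member of $|Q|$ has one of two forms:
\begin{itemize}
\item a reduced chain of $(-2)$-curves, possibly empty, with a section added at each end;
\item $2E+2\Theta_1+\dots+2\Theta_k+\Theta'+\Theta''$ with $k\geq0$, where $E,\Theta_1,\dots,\Theta_k$ is a chain starting with a section, and the $(-2)$-curves $\Theta',\Theta''$ meet its last curve.
\end{itemize}
If the reducible members have $m_1,m_2,\dots$ distinct components, then $\sum(m_i-1)=8$.

\begin{proposition}[{\cite[Theorem III.1]{Har}}]\label{har}
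Let $D\neq0$ be nef.
\begin{enumerate}[\rm(i)]
\item If $d(D)=0$, then $D=aF$ and $R_D=\Sym^aR_F$.
\item If $d(D)=1$, then $D=aF+E$ with $a\geq1$ and $E$ a section, and $R_D=x_E\Sym^aR_F$.
\item If $d(D)\geq2$, then $|D|$ is base point free, and $D$ is either big or a multiple of a conic class.
\end{enumerate}
\end{proposition}

If $B$ is nef and big, or a conic class, then $H^1(K_X+B)=0$. Hence $h^0(K_X+B)=g(B)$ and $R_B$ restricts onto a complete linear system on each fiber. Moreover the Koszul sequence of $u,v$ gives
\begin{equation}\label{kos}
R_{F+B}=uR_B+vR_B.
\end{equation}
If $\Gamma$ is a negative curve in a fiber of a conic class $Q$, then $R_FR_{aQ}$ restricts onto $H^0(\Gamma,F+aQ)$. Thus
\begin{equation}\label{hyp}
R_{F+aQ}=R_FR_{aQ}+x_\Gamma R_{F+aQ-\Gamma}.
\end{equation}

Let $X\to Y$ be a composition of $n\geq1$ blow-downs. Then $Y$ is a weak del Pezzo surface of degree $n$, and the blown-up points are the base points of the image of $|F|$. We call \emph{lines} the $(-1)$-curves of $Y$. Since no curve of $X$ has square less than $-2$, a $(-2)$-curve of $Y$ contains no blown-up point and a line contains at most one. For the same reason each connected component of the exceptional locus is a chain, formed by a section followed by $(-2)$-curves. The pull-back of $-K_Y$ is $F+e_1+\dots+e_n$, where the $e_i$ are the total transforms of the exceptional curves.

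Let $\bar Y$ be obtained from $Y$ by contracting its $(-2)$-curves. If $n=2$, then $|-K_Y|$ makes $\bar Y$ a finite double cover of $\pp^2$. If $n\geq3$ it embeds $\bar Y$ in $\pp^n$, as an intersection of quadrics when $n\geq4$. A del Pezzo surface of degree $n\leq7$ has $9-n$ disjoint lines. On a smooth cubic surface any three points are missed by some triangle of lines.

Let $D$ be nef and big. Contracting $(-1)$-curves orthogonal to $D$ as long as possible gives a morphism $X\to Y_D$. Its exceptional locus consists of the connected components of $D^\perp$ which contain a section. We denote by $\omega_D$ the pull-back of $-K_{Y_D}$ and put $n(D)=\omega_D^2$. The Hodge index theorem gives $d(D)^2\geq n(D)D^2$. It also shows that $d(D)=2$ and $n(D)\geq2$ force $D=\omega_D$.

\begin{lemma}\label{adj}
Let $D$ be nef and big. If $n(D)\leq7$ or $g(D)\geq1$, then $D-\omega_D$ is nef and $h^0(D-\omega_D)=g(D)$. In this case $g(D)\geq 1$, with equality only if $D=\omega_D$.
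\end{lemma}
\begin{proof}
Put $Y=Y_D$. The class $K_Y+D$ is non-negative on the $(-1)$-curves and on all curve classes where $K_Y\geq0$. If $n(D)\leq7$ it is nef by the cone theorem. If $g(D)\geq1$ it is effective and non-negative on the negative curves, hence nef. The rest follows from Riemann--Roch and Proposition \ref{har}.
\end{proof}

\subsection{Cox rings}
The ring $R$ is factorial \cite[Chapter 1]{ADHL}. Write $R=S/I$, where $S$ is the polynomial ring on a minimal set of homogeneous generators. Let $\n\subset S$ be the ideal generated by the variables. An ample class makes the grading positive, so that
\[
I\subset\n^2,\qquad b(D)=\dim(I/\n I)_D .
\]
Homogeneous elements generate $I$ minimally exactly when they form a basis of $I/\n I$. None of this requires finite generation.

\section{Generators for the Cox ring}
\subsection{Summands}
We fix a section $E$.

\begin{definition}
A class is \emph{admissible} if it contains an effective divisor disjoint from $E$. We call $A$ a \emph{summand} of $D$, and write $A\preceq D$, if $A$ and $D-A$ are admissible. The summand is \emph{proper} if $A\neq0,D$. A non-zero admissible class without proper summands is \emph{indecomposable}. \emph{Linkage} is the equivalence relation on the proper summands of $D$ generated by the condition $A+A'\preceq D$.
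\end{definition}

By Proposition \ref{har}, every nef class orthogonal to $E$ is admissible except $F+E$. If $D$ is admissible, then $x_ER_{D-E}$ is a hyperplane of $R_D$. A curve $\Gamma$ is then a summand of $D$ if and only if some member of $|D|$ contains $\Gamma$ but not $E$. Proper summands $A\preceq A'$ are linked, through $D-A'$. A curve $\Gamma\preceq D$ which meets a connected component of $D^\perp$ is linked to all the curves in that component.

\begin{lemma}\label{sep}
Let $A$ be nef and big, with $A\cdot E=0$ and $d(A)\geq2$. Let $\Gamma$ be a negative curve.
\begin{enumerate}[\rm(i)]
\item If $\Gamma$ and $E$ lie in different connected components of $A^\perp$, then $\Gamma\preceq A$, unless $\Gamma$ is a section and $A=F+E+\Gamma$.
\item If $n(A)\geq2$, $g(A)\geq1$ and $\Gamma$ is disjoint from the exceptional locus of $X\to Y_A$, then $\Gamma\preceq\omega_A\preceq A$.
\item If $2\leq n(A)\leq7$, then some negative curve is a summand of $\omega_A$, and hence of $A$. For $n(A)=2$ it can be chosen as in {\rm(ii)}.
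\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that the component of $\Gamma$ contains a section $E'$. If $d(A)\geq3$, then $|A|$ separates the points where $E$ and $E'$ meet a smooth fiber. If $d(A)=2$, then $A=\omega_A=F+E+E'$ and $\Gamma=E'$.

Otherwise $\Gamma$ is a $(-2)$-curve of $Y_A$. The case $Y_A=\ff_2$ is clear. In the other cases $A=F+\sum e_i+B$ with $B$ nef, so some member of $|A|$ contains $E$ but not $\Gamma$. Since $|A|$ is base point free, another member contains $\Gamma$ but not $E$.

(ii) The anticanonical map sends $\Gamma$ onto a point or a line, so it is enough to see that this image misses the image of $E$. For $n(A)\geq3$ this holds because $\bar Y_A$ is embedded. For $n(A)=2$ the members of $|\omega_A|$ containing $E$ form the pencil $|F|+e_1+e_2$, whose base locus misses $\Gamma$. Finally $A-\omega_A$ is nef and pulled back from $Y_A$, so it is not $F+E$ and is admissible.

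(iii) If $Y_A$ has a $(-2)$-curve, apply (ii). Otherwise it has $9-n(A)$ disjoint lines. If $n(A)=2$ or the exceptional locus is connected, one of them misses the blown-up points and (ii) applies. In the remaining case apply (i) to $\omega_A$.
\end{proof}

\begin{lemma}\label{res}
Let $D=F+E+B$, with $B\neq0$ nef and $B\cdot E=0$. Let $\Gamma$ be a negative curve disjoint from $E$, with $B\cdot\Gamma=0$. Then $\Gamma\preceq D$. If moreover $\Gamma'\preceq D$ is a curve and some member of $|B|$ contains $\Gamma'$ but not $\Gamma$, then $\Gamma+\Gamma'\preceq D$.
\end{lemma}
\begin{proof}
Choose $h\in R_B$ not vanishing on $\Gamma$ and $f\in R_D$ not vanishing on $E$. For the second claim choose both to vanish on $\Gamma'$. The space $x_EhR_F$ restricts onto $H^0(\Gamma,D)$. Subtracting one of its elements from $f$ makes $f$ vanish on $\Gamma$.
\end{proof}

\subsection{Classes with $n(D)=1$}
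Let $D$ be nef and big, with $D\cdot E=0$, $d(D)\geq2$ and $n(D)=1$. Put $Y=Y_D$ and $\omega=F+E$. Then $B=D-\omega$ is nef and non-zero. By Lemma \ref{adj} one of the following cases occurs, and in each we define a set $\G$ of negative curves disjoint from $E$.
\begin{enumerate}[(a)]
\item $B=aQ$ for a conic class $Q$. Then $\G$ consists of those contained in fibers of $Q$.
\item $B$ is big and orthogonal to a line of $Y$. Choose such a line, let $e$ be its total transform, and put $\eta=\omega+e$. Either $e$ is a section, or $e=E+\Theta_0$ for a $(-2)$-curve $\Theta_0$. Then $\G$ consists of those disjoint from $e$, together with $e$ if it is a section.
\item $B-\omega$ is nef. Then $\G$ consists of all of them.
\end{enumerate}

\begin{proposition}\label{one}
The set $\G$ is a non-empty set of summands of $D$. If $D\neq2\omega$ they are all linked, and if $D=2\omega$ the $(-2)$-curves among them are linked. In case {\rm(b)}, either $B=\eta$ or $\eta$ is a proper summand of $D$.
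\end{proposition}
\begin{proof}
\emph{Case} (a). By Lemma \ref{res} the curves of $\G$ are summands, and two of them in different fibers are linked. A reducible fiber without curves of $\G$ contains $E$ and has at most three components. So $\G\neq\emptyset$, and if $\G$ lies in a single fiber, that fiber has at least seven components. The $(-2)$-curves of $\G$ then form a connected subset of $D^\perp$ which meets every curve of $\G$.

\emph{Case} (c). The set $\G$ contains the $(-2)$-curves of $Y$. If there are none, then $\pi$ has no reducible fibers and $\G$ is the set of the $240$ lines. For $\Gamma\in\G$ and $a\geq2$, the space $x_E^a\Sym^aR_F$ restricts onto $H^0(\Gamma,a\omega)$, so $\Gamma\preceq a\omega$. If $D\neq2\omega,3\omega$, then $2\omega$ is a proper summand of $D$ and we are done.

Let $D=2\omega$ or $3\omega$. Two $(-2)$-curves of $\G$ in the same fiber of $\pi$ are connected in $D^\perp$, and two in different fibers are linked by Lemma \ref{res}. It remains to consider $D=3\omega$ and a section $\Gamma\in\G$ which meets no $(-2)$-curve of $Y$. The admissible class $\Gamma^*=2\omega-\Gamma$ has degree $1$ and square $-1$, and is orthogonal to these curves, so it is a section. Apply Lemma \ref{sep}(ii) to $D-\Gamma=F+E+\Gamma^*$. It links $\Gamma$ to every $(-2)$-curve of $Y$, and to every section $\Gamma'\in\G$ with $\Gamma\cdot\Gamma'=2$. If $Y$ has no $(-2)$-curves, its lines correspond to the roots of $E_8$, and $\Gamma\cdot\Gamma'=2$ means that the roots form an angle of $120^\circ$. The resulting graph is connected.

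\emph{Case} (b) \emph{with} $d(B)\geq3$. The system $|B|$ embeds a smooth fiber of $\pi$, so it separates the subscheme of length two cut on that fiber by $E+e$. This means that $B-e$ is admissible. Hence $\eta$ is a proper summand of $D$. By Lemma \ref{sep}, the set $\G\setminus\{e\}$ is non-empty and consists of summands of $\eta$.

If $e$ is a section, it is a summand by Lemma \ref{res}, and we must link it to the others. Suppose that $B^\perp$ contains a curve $\Gamma\in\G\setminus\{e\}$. If $\Gamma$ lies in the chain of $e$, the two are linked, because the $(-2)$-curves of this chain lie in $D^\perp$. If not, Lemma \ref{sep}(i) for the section $e$ gives a member of $|B|$ containing $\Gamma$ but not $e$, and Lemma \ref{res} applies. If there is no such $\Gamma$, then $B^\perp$ consists of two chains with at most two curves each. So $Y_B$ is a del Pezzo surface of degree at most four, and it has a line $\Gamma$ missing both blown-up points. We conclude in the same way with Lemma \ref{sep}(ii).

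\emph{Case} (b) \emph{with} $d(B)\leq2$. Here $B=\eta$, and $\G\neq\emptyset$ by Lemma \ref{sep}(iii). If $e$ is a section, then $D=e+2\omega$, and every curve of $\G$ is a summand of $2\omega$.

Let $e=E+\Theta_0$, let $\varphi:X\to\pp^2$ be defined by $\eta$, and put $p=\varphi(E)$. The curves of $\G$ map to points and lines missing $p$. Away from $e$, the subspace $x_ER_FR_\eta\subset R_D$ is identified with the conics through $p$. Thus it restricts onto $H^0(\Gamma,D)$ for $\Gamma\in\G$. It also restricts onto the five-dimensional space $H^0(\Gamma+\Gamma',D)$ when $\Gamma,\Gamma'\in\G$ are lines with $\Gamma\cdot\Gamma'=1$. Hence $\Gamma\preceq D$, and two such lines are linked.

Suppose that $\G$ contains a $(-2)$-curve $\Theta$, and let $\Gamma\in\G$. If $\varphi(\Theta)\notin\varphi(\Gamma)$, they are linked by Lemma \ref{res}. Otherwise $\Gamma$ meets the connected component of $\Theta$ in $D^\perp$, because a singular point of a double cover is a ramification point.

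Finally suppose that $Y_\eta$ is a del Pezzo surface. A line through the blown-up point becomes a component of the fiber of $\Theta_0$, so $\G$ contains all but at most two of the $56$ lines. Two disjoint lines are both met once by $16$ others, so they are linked. Each line has intersection at most one with all other lines but one. Hence all of $\G$ is linked.
\end{proof}

\begin{corollary}\label{noneg}
Let $A\neq0$ be admissible and nef, and assume that no negative curve is a summand of $A$. Then $A^\perp$ is connected, and $A$ is pulled back from $\pp^1$ by a ruling, or from $\pp^2$, $\ff_0$ or $\ff_1$ by a birational morphism.
\end{corollary}
\begin{proof}
For a multiple of a conic class, a second reducible fiber would give a summand. For big $A$ use Lemma \ref{sep} and Proposition \ref{one}, and note that the $(-2)$-curve of $\ff_2$ is a summand of the cone class.
\end{proof}

\subsection{Generators of $R$}
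For extremal surfaces the next statement is proved in \cite[Section 2]{AGL}.

\begin{theorem}\label{gen}
Let $\nu$ be the number of reducible fibers of $\pi$. A minimal set of generators of $R$ consists of:
\begin{itemize}
\item the elements $x_C$, for all negative curves $C$;
\item $\max(2-\nu,0)$ elements of degree $F$;
\item one element defining a smooth member of $|D|$, for each conic or plane class $D$ with $D^\perp$ connected.
\end{itemize}
\end{theorem}
\begin{proof}
The degrees $D$ which are not nef or have $d(D)\leq1$ are clear, so let $D$ be nef with $d(D)\geq2$. If $D$ is positive on all sections, then $D-F$ is nef, and \eqref{kos} or \eqref{hyp} shows that no generator is needed. If $D\cdot E=0$, then one generator is needed when $D$ is indecomposable, and none otherwise. By Corollary \ref{noneg}, an indecomposable $D$ is a conic or plane class with $D^\perp$ connected. Conversely, every reducible member of such a class contains $E$.
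\end{proof}

In particular all generators, except those of degree $F$, define smooth rational curves with $d\leq3$.

\section{Relations of the Cox ring}
\subsection{Algebraic preliminaries}
Fix $D$ and put $V=(S/\n I)_D$. The kernel of the surjection $V\to R_D$ has dimension $b(D)$.

Suppose that $f\in R_D$ is a product of two homogeneous elements of non-zero degree. Lifting the factors to $\n$ and multiplying gives a class $[f]\in V$, independent of the lifts. It is also independent of the factorization, since it can be computed from the factorization of $f$ into primes. For a homogeneous $h$ with $\deg h\neq0,D$, put
\[
V_h=\{[hh']:h'\in R_{D-\deg h}\},\qquad V_C=V_{x_C}.
\]
These are linear subspaces, and $V_{hh'}\subset V_h$. Since $[f]$ depends only on $f$,
\begin{equation}\label{two}
V_h+V_{h'}\to R_D\quad\text{is injective for all } h,h'.
\end{equation}

\begin{proposition}\label{count}
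Let $D$ be nef and admissible for a section $E$, and let $c$ be the number of its linkage classes. Then $b(D)=\max(c-1,0)$. Moreover $c$ is the number of connected components of the set of reducible members of $|D|$ not containing $E$.
\end{proposition}
\begin{proof}
If $c=0$, then $V$ is spanned by $V_E$ and one variable, so $b(D)=0$. Let $c>0$. For a proper summand $A$, the products in $R_AR_{D-A}$ span at most a line in $V/V_E$. This line only depends on the linkage class of $A$, so $\dim V/V_E\leq c$.

Trivialize on $E$ the line bundles orthogonal to $E$, compatibly with products. Given a linkage class, define a functional on $S_D$ as follows. A monomial is sent to its value on $E$ if its factors belong to that class, and to $0$ otherwise. If $T$ is a variable, the multiples of $T$ not vanishing on $E$ all belong to one class. So the functional vanishes on $(TI)_D$. This gives $c$ independent functionals on $V/V_E$. Since $V_E$ maps isomorphically onto a hyperplane of $R_D$, we get $b(D)=c-1$.

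The set in the last claim is a finite union of the closed connected subsets determined by $|A|+|D-A|$. Two of them meet only if the summands are linked, and they do meet if $A+A'\preceq D$.
\end{proof}

A linkage class is \emph{short} if it has the form $\{A,D-A\}$ with both summands indecomposable, and \emph{long} otherwise. Every indecomposable element of a long class occurs in a member of $|D|$ of length at least three not containing $E$. If $g(D)\geq1$, then $D-E$ has positive genus and is not $F$, so it is not the degree of a generator. Hence there are exactly $q(D)$ short classes, and
\begin{equation}\label{long}
b(D)=q(D)\quad\text{if $g(D)\geq1$ and there is exactly one long class.}
\end{equation}

\subsection{Classes of small genus}
In this subsection and the next, $D$ is nef, $d(D)\geq2$ and $D\cdot E=0$. When $D$ is big, the \emph{marked points} are the images of the connected components of $D^\perp$ under the morphism defined by $|D|$. We denote by $p$ the image of $E$.

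Let $p',p''$ be two other marked points. There is a hyperplane through $p',p''$ missing $p$ exactly when the three points are not collinear. Consequently the curves over the marked points other than $p$ are all linked, unless there are at least three marked points and they all lie on a line.

\begin{proposition}\label{toric}
The theorem holds if $D$ is a multiple of a conic class, or if $D$ is big and $n(D)\geq8$.
\end{proposition}
\begin{proof}
For $D=Q$ the linkage classes correspond to the reducible fibers not containing $E$. For $D=aQ$ with $a\geq2$, every proper summand is linked to $Q$.

Let $D$ be a plane or cone class, with $k$ marked points. Its reducible members are the hyperplane sections through marked points. So $c\leq1$ unless $k\geq3$ and the points lie on a line. That line is contained in the surface, since the vertex of the cone is marked. Its strict transform has square at most $1-k$, so $k=3$ and $c=2$. This is case (ii).

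In the other cases $D=N_1+\dots+N_k$ with $k\geq2$, where the $N_i$ are generators of the nef monoid of $Y_D$. The $N_i$ are linked, and together they separate the connected components of $D^\perp$. So a summand curve contained in $D^\perp$ is a summand of some $N_i$. A reducible member disjoint from $D^\perp$ either contains the negative section of $Y_D$, which is then a summand of some $N_i$, or has only nef components, which are sums of the $N_i$. Thus $c=1$ and $b(D)=0$. If $g(D)\geq1$, then $d(D)\geq8$, so $q(D)=0$ as well.
\end{proof}

\begin{proposition}\label{antican}
The theorem holds if $D=\omega_D$ and $2\leq n(D)\leq7$.
\end{proposition}
\begin{proof}
Put $Y=Y_D$ and $n=n(D)$. Let $n=2$. A reducible member not containing $E$ is either a pair of sections disjoint from $D^\perp$, or comes from a line of $\pp^2$ through the image of a singular point of $\bar Y$. The lines through $p$ correspond to the fibers of $\pi$. So $c=q'+s$, which is case (iii). From now on $n\geq3$ and $\bar Y\subset\pp^n$.

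\emph{Step 1: only $p$ is marked.} Then $Y$ is a del Pezzo surface. A member of length at least three has a nef proper part, namely a nef component or two intersecting lines. A proper part $Z$ of an anticanonical divisor has $g(Z)\leq0$, because $K_Y+Z$ is not effective. So by Lemma \ref{adj} every long class contains a conic or plane class. A plane class is the sum of a conic class and any one of $9-n$ disjoint lines, and one of these misses $p$. Hence every long class contains a conic class.

We show that the conic summands lie in one long class. For $n=7$ and $n=6$ this follows from $D=Q+Q'+L$ and $D=Q+Q'+Q''$, where all conic classes occur. Let $n\leq5$. Conic summands exist, and they are decomposable. If $Q\cdot Q'=1$, then $Q$ and $Q'$ share $8-n\geq3$ lines, which lie in distinct fibers of both. One of these lines avoids the two fibers through $p$, so it is a common summand. This settles $n=5$. For $n=4$ the only other possibility is $Q+Q'=D$. For $n=3$ the conic summands are the classes $D-\Gamma$ with $\Gamma$ a line missing $p$, and $(D-\Gamma)\cdot(D-\Gamma')=1+\Gamma\cdot\Gamma'$. Two intersecting lines are both skew to eight lines, at most three of which contain $p$. So \eqref{long} applies in all cases.

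In the remaining steps there are at least two marked points. We use the following remark.

$(*)$ \emph{Let $C$ be a curve disjoint from $D^\perp$, such that $A=D-C$ is effective and $d(A)\geq2$. Then $A$ is nef and $A^2=d(A)-2$.}

Indeed $g(C)=0$, so $A\cdot C=2$. A line $\Gamma$ with $A\cdot\Gamma<0$ would give a proper part $C+\Gamma$ of positive genus.

\emph{Step 2: there is a long class.} Take a member through a marked point $p'\neq p$ which misses $p$. It has length at least three if two curves lie over $p'$. So assume that a single curve $\Gamma$ lies over each such $p'$. As $h^0(D-\Gamma)=n$, the class $D-\Gamma$ can be indecomposable only if $n=3$ and it is a plane class with connected orthogonal. Then $Y$ is a blow-up of $\pp^2$ at six infinitely near points and contains a chain of five $(-2)$-curves, against our assumption.

\emph{Step 3: a member $Z$ of length at least three, disjoint from $D^\perp$, is linked to the curves over every marked point $p'\neq p$.} Suppose not. Then the linear span of each component of $Z$ meets the line $\ell=\overline{pp'}$. It does so at the point $x\neq p,p'$ where $\ell$ meets the hyperplane of $Z$.

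Suppose that $Z$ contains two lines, or a double line. Then its hyperplane is tangent to $\bar Y$ at $x$, so $\ell\not\subset\bar Y$. As $\ell$ meets $\bar Y$ in three distinct points, $n=3$ and $p'$ is a smooth point, hence a blown-up point. But then $\ell$ is the axis of the pencil of planes giving $|F|$, and $x$ is marked, a contradiction.

So $Z$ contains at most one line, and $n\geq5$. At most two lines of $\bar Y$ pass through $p$, and each has intersection one with $Z$. Choose a component $C$ of $Z$ which misses them. By $(*)$ the class $A=D-C$ is nef and big, with $d(A)\geq3$. The chain of $E$ in $A^\perp$ is the same as in $D^\perp$, since the next curve of a longer chain would be a line through $p$ meeting $C$. By Lemma \ref{sep}(i) the curves over $p'$ are summands of $A$, a contradiction.

\emph{Step 4.} By Steps 2 and 3 there is exactly one long class, unless there are at least three marked points, all on a line $\ell$. If $\ell\not\subset\bar Y$, then $\bar Y$ is a smooth cubic with three marked points. A triangle missing them links the two points other than $p$, by Step 3.

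Let $\ell\subset\bar Y$. Then $p$ is the only blown-up point, and the exceptional chain has $n\geq3$ curves. The strict transform $\Theta$ of $\ell$ is a $(-2)$-curve which meets a $(-2)$-curve over each marked point. So $\Theta$ is a branch vertex of a fiber of type ${\rm I}_m^*$, ${\rm IV}^*$, ${\rm III}^*$ or ${\rm II}^*$, joined to $E$ by the chain. There is no other reducible fiber, since it would give a marked point outside $\ell$.

For ${\rm I}_m^*$ we have $n=m+2\leq6$, and $Y$ has just two $(-2)$-curves $\Theta',\Theta''$. Consider the conic class $2\ell+\Theta'+\Theta''$ on $Y$. Let $C$ be a line in another reducible fiber if $n\leq5$, and a smooth fiber if $n=6$. By $(*)$ the class $D-C$ is base point free, and it has degree one on $\Theta$. So $\Theta'$ and $\Theta''$ are both summands of it, and again there is one long class.

The other types give case (iv). Here the support of the fiber is contained in $\Theta\cup D^\perp$. A reducible member disjoint from $D^\perp$ would have a component missing $\Theta$. This component would be another fiber of $\pi$, and so would meet $E$. Hence every reducible member missing $p$ passes through exactly one of the two other marked points, and $c=2$.
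\end{proof}

\subsection{Classes of higher genus orthogonal to a section}
\begin{proposition}\label{high}
The theorem holds if $g(D)\geq2$ and $1\leq n(D)\leq7$.
\end{proposition}
\begin{proof}
Write $D=\omega+B$, with $\omega=\omega_D$ and $B\neq0$ nef.

\emph{Step 1: every long class contains a negative curve.} Otherwise $D=N_1+\dots+N_k$ with $k\geq3$ and the $N_i$ nef and indecomposable, and Corollary \ref{noneg} applies to every proper partial sum. So such a sum involves at most two distinct classes, and $N_i\cdot N_j\leq1$. If $k=3$, then $g(D)=\sum_{i<j}N_i\cdot N_j-2\leq1$. If $k\geq4$, there are at most two distinct $N_i$, and $n(D)\geq8$. Both are excluded.

\emph{Step 2: $n(D)\geq2$.} By Lemma \ref{sep}, $\omega$ is a decomposable proper summand, so its class is long. We show that this class contains every negative summand $\Gamma$. If $\Gamma$ is disjoint from the exceptional locus, this is Lemma \ref{sep}(ii). Otherwise $\Gamma$ is linked to an exceptional section $E'\neq E$. By Lemma \ref{sep}(i) we have $E'\preceq\omega$, unless $\omega=F+E+E'$.

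In the latter case apply Proposition \ref{one} to $D-E'=F+E+B$, taking $e=E'$ if $B$ is big. The set $\G$ contains a curve disjoint from $E$ and $E'$. For big $B$ this follows from Lemma \ref{sep}(iii). For $B=aQ$ it holds because the fibers contain at least nine negative curves, and each of $E,E'$ meets at most two others. This curve is a summand of both $\omega$ and $D-E'$, so it links $E'$ to $\omega$.

\emph{Step 3: $D=2F+2E$.} A member not containing $E$ and of length at least three contains a $(-2)$-curve. These curves are linked by Proposition \ref{one}. If there is such a curve $\Theta$, then $g(D-\Theta)=1$, so its class is long. If there is none, then $\pi$ has no reducible fibers and the linkage classes are the $120$ pairs of lines. This is case (v).

\emph{Step 4: the other classes with $n(D)=1$.} The class of $\G$ is long. This is clear if $\eta$ or $2\omega$ is a proper summand as in Proposition \ref{one}. Otherwise $B$ is $aQ$, $\eta$ or $2\omega$, and $g(D-\Gamma)=h^0(B)-1-B\cdot\Gamma\geq1$ for $\Gamma\in\G$.

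It remains to show that every long class meets $\G$. In case (c) this is Step 1. In case (a) we have $D\cdot Q=2$, so a member of length at least three has a component in a fiber of $Q$. If this component is negative, it belongs to $\G$. If not, then $D-Q=\omega+(a-1)Q$ is admissible, so $a\geq 2$ and the curves of $\G$ are summands of it.

In case (b), suppose that a long class does not meet $\G$. By Step 1 it gives a decomposition
\[
D=G+N_1+\dots+N_k,\qquad k\geq2,
\]
with $G$ a negative curve and the $N_i$ indecomposable. No curve in this linkage class is a component of $e$. As $D\cdot e=1$ and $G\notin\G$, the curve $G$ meets $e$, and every summand of $N=\sum N_i$ is orthogonal to $e$. So $N$ has no negative summand. By Corollary \ref{noneg}, $N_i\cdot N_j\leq1$ and $N^\perp$ contains a chain $E,\Theta_1,\dots,\Theta_7$, where the $\Theta_i$ are $(-2)$-curves.

Since $n(D)=1$, we have $G\cdot\Theta_1=D\cdot\Theta_1>0$. A section meets only one component of a fiber, and a cycle of $(-2)$-curves is a whole fiber. So $G$ is disjoint from $\Theta_2,\dots,\Theta_6$. One of these curves, say $\Theta$, is disjoint from $e$ and thus belongs to $\G$.

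Assume that $N_1\cdot G$ is the smallest of the numbers $N_i\cdot G$, and put $A=D-N_1$. From $D\cdot G\geq0$ we get $A\cdot G\geq0$, unless $G^2=-2$, $k=2$ and $N_1\cdot G=N_2\cdot G=1$. That would give $g(D)=N_1\cdot N_2\leq1$. Hence $A$ is nef, and $A^2\geq G\cdot(A-G)>0$. Now $A\cdot\Theta=0$ and $A\cdot\Theta_1>0$, so $\Theta$ is not in the chain of $E$ in $A^\perp$. Lemma \ref{sep}(i) gives $\Theta\preceq A$, a contradiction.
\end{proof}

\subsection{Classes positive on all sections}
\begin{proposition}\label{pos}
Let $D\neq F$ be nef and positive on all sections, with $d(D)\neq1$. Then $b(D)=q(D)$.
\end{proposition}
\begin{proof}
Write $D=F+B$ with $B$ nef. Let $V'\subset V$ be spanned by the monomials not counted by $q(D)$. Since $\n I\subset\n^3$, it has codimension $q(D)$. By Proposition \ref{har}, \eqref{kos}, \eqref{hyp} and Theorem \ref{gen}, it maps onto $R_D$. We must show that this map is injective.

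\emph{Step 1: $B=aQ$ with $a\geq2$.} Let $U$ be the sum of the spaces $V_h$ for $h\in R_Q$, and let $\Gamma$ be a negative curve in a fiber of $Q$. Then $U+V_\Gamma=V_h+V_\Gamma$ for a general $h\in R_Q$. By \eqref{hyp} and \eqref{two} this space maps isomorphically onto $R_D$.

It does not depend on $\Gamma$. If $\Gamma,\Gamma'$ lie in different fibers, then $R_FR_B$ restricts onto $H^0(\Gamma\cup\Gamma',D)$, so both spaces equal $U+(V_\Gamma\cap V_{\Gamma'})$. If there is only one reducible fiber, its $(-2)$-curves $\Theta$ form a connected subset of $D^\perp$, and $V_\Gamma\subset V_\Theta$. Since $D\cdot Q=2$, a monomial with at least three factors has a factor orthogonal to $Q$. So $V'\subset U+V_\Gamma$.

\emph{Step 2: captured generators.} In the other cases $W=V_u+V_v$ maps isomorphically onto $R_D$, and we show that $V'\subset W$. Call a generator $h$ \emph{captured} if $V_h\subset W$. Generators of degree $F$ are captured. So is each $(-2)$-curve $\Theta$: if $u$ defines its fiber, then $V_\Theta+V_v$ contains $W$ and maps injectively to $R_D$.

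Suppose that a monomial in $V'$ is not in $W$. It has at least three factors, all horizontal and not captured. So $d(D)\geq3$ and $B$ is big. Put $g=g(D)=h^0(B)$. Among the curves defined by generators which are not captured, choose $G$ with $B\cdot G$ minimal. Then
\[
B\cdot G\leq B\cdot D/3=(2g-2)/3<g-1,
\]
and restricting to $G\cong\pp^1$ shows that $B-G$ is effective.

We claim that $A=D-G$ is nef. Otherwise $A\cdot\Gamma<0$ for a negative curve $\Gamma\neq G$, and $V_G\subset V_\Gamma$. So $\Gamma$ is not captured, and is a section. Put $m=G\cdot\Gamma$; then $0\leq B\cdot\Gamma\leq m-2$. Write a member of $|B|$ containing $G$ as $aG+a'\Gamma+Z$, where $Z$ contains neither curve. Then $am-a'\leq m-2$, so $a'\geq2a$. This gives $B\cdot G\geq a'm-a>B\cdot\Gamma$, against the choice of $G$.

Since $G$ is not captured, $R_A\not\subset(u,v)$, so $d(A)\geq2$. As $K_X+A$ is effective, $A$ is big of positive genus. Write $A=\omega_A+B'$ with $B'$ nef.

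\emph{Step 3: $n(A)=0$.} By \eqref{kos} we have $B'=aQ$ with $a\geq2$. Then $B=aQ+G$, and $Q\cdot G\geq1$ because $B$ is big. A reducible fiber of $Q$ contains either a $(-2)$-curve or a section $\Gamma$ with
\[
B\cdot\Gamma=G\cdot\Gamma\leq Q\cdot G/2<2Q\cdot G-1\leq B\cdot G.
\]
This curve is captured, and then so is $G$ by \eqref{hyp}, a contradiction.

\emph{Step 4: consequences of $n=n(A)\geq1$.} Write $\omega_A=F+\sum e_i$. Each section $E\subset A^\perp$ has $G\cdot E=D\cdot E\geq1$, so $G\cdot e_i\geq1$ for all $i$. We have $B=B'+\sum e_i+G$ and
\[
B\cdot G=B'\cdot G+\sum G\cdot e_i+d(G)-2\ \geq\ G\cdot E-1=B\cdot E .
\]
Equality would mean $n=d(G)=1$ and $B'\cdot(G+E)=0$. Since $B'\neq0$ in that case, $G+E$ would be a conic class and $B$ a multiple of it. So the inequality is strict, every such $E$ is captured, and $B\cdot G>0$.

Fix such an $E$ and take summands with respect to it. Since $x_ER_{A-E}$ is a hyperplane of $R_A$, no $f\in R_A$ which is non-zero on $E$ satisfies $[x_Gf]\in W$. This has two consequences.
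\begin{itemize}
\item[$(\alpha)$] No $(-2)$-curve is a summand of $A$, and every indecomposable summand $\Gamma$ has $B\cdot\Gamma\geq B\cdot G$.
\item[$(\beta)$] Let $\omega'=F+e_1'+\dots+e_k'$ be the pull-back of an anticanonical class, with $k\geq2$ and all $G\cdot e_i'\geq1$. Then $\omega'$ is not a proper summand of $A$.
\end{itemize}
For $(\beta)$, note that $G+\sum e_i'$ is nef, of square at least $k-1$. So $R_{\omega'+G}\subset(u,v)$ by \eqref{kos}.

\emph{Step 5: $n\geq2$.} By $(\beta)$ we have $A=\omega_A$. By $(\alpha)$ and Lemma \ref{sep}, $Y_A$ is a del Pezzo surface, and for $n\geq3$ the exceptional locus is connected. Hence all summands of $A$ are orthogonal to the $e_i$. Put $m=A\cdot G\geq n+1$. Then $(\alpha)$ says that $G\cdot\Gamma\geq m-2$ for every indecomposable summand $\Gamma$.

Since $A$ is decomposable, $2(m-2)\leq m$, so $m\leq4$ and $n\leq3$. If $n=3$, a triangle of lines gives $3(m-2)\leq m$, which is false. So $n=2$, and the image $\bar G$ of $G$ in $Y_A$ has $(m,\bar G^2)=(3,1)$, $(4,2)$ or $(4,4)$. By Lemma \ref{adj}, in the first two cases $\bar G$ is orthogonal to at least six disjoint lines. In the last it is the pull-back of the anticanonical class of a quartic del Pezzo surface, so it has degree one on five disjoint lines. One of these lines misses the blown-up points. It is a summand $\Gamma$ with $G\cdot\Gamma<m-2$, a contradiction.

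\emph{Step 6: $n=1$.} Apply Proposition \ref{one} to $A=\omega+B'$. By $(\alpha)$ the set $\G$ consists of sections. We have $B\cdot G\geq B'\cdot G$, and $B\cdot\Gamma=B'\cdot\Gamma+G\cdot\Gamma$ for $\Gamma\in\G$.

In case (a) the fiber of $Q$ containing $E$ has at most three components, so another fiber is a sum of two curves of $\G$. One of them has $B\cdot\Gamma\leq Q\cdot G/2<B\cdot G$, against $(\alpha)$.

In case (b), if $G\cdot e=0$, then $e\in\G$ and $B\cdot e=0$, against $(\alpha)$. So $G\cdot e\geq1$, and $(\beta)$ gives $B'=\eta$. Put $m=\eta\cdot G\geq3$. The class $\eta$ is a sum of two lines in $\G$. One of them has $B\cdot\Gamma\leq1+m/2<m\leq B\cdot G$, against $(\alpha)$.

In case (c) there are no reducible fibers, so $G$ is a section and $\G$ consists of $120$ pairs of lines with sum $2\omega$. Put $k=G\cdot E$. The mean of $G\cdot\Gamma$ over $\G$ is $k+1$. This function is not constant, because $G+kE$ has square $k^2-1$ and so differs from $(k+1)\omega$. If $k=1$, then $G+E$ is a conic class, and the function takes the values $0$ and $4$ on some pair. Hence for every $k$ some $\Gamma\in\G$ has $G\cdot\Gamma\geq4$. The nef class $G+\Gamma\neq D$ has degree $2$ and square at least $6$. So $n(G+\Gamma)=0$, and $G+\Gamma-F$ is nef and big. By \eqref{kos} we get $x_Gx_\Gamma\in(u,v)$. As $\Gamma\preceq A$, this contradicts Step 4.
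\end{proof}

\begin{proof}[Proof of the Theorem]
Let $D\neq0$ be effective. If $D$ is not nef, or if $d(D)=1$, then all monomials of degree $D$ are divisible by the same $x_C$, so $b(D)=0$. For nef $D$ with $d(D)=1$ we also have $q(D)=0$, because the sum of a section and a $(-2)$-curve is not nef. For $D=F$ the monomials are the reducible fibers and the variables of degree $F$. A proper part of a fiber is rigid, so $(\n I)_F=0$, which gives (i). The other degrees are covered by Lemma \ref{adj} and Propositions \ref{toric}--\ref{pos}.
\end{proof}

\section{Applications}
\begin{corollary}
The ideal $I$ is generated in degrees $D$ with $d(D)\leq6$. The bound is $4$ if $\pi$ has no fiber of type ${\rm I}_9$ or ${\rm II}^*$. It is $2$ if every fiber has at most seven components and none has type ${\rm IV}^*$.
\end{corollary}
\begin{proof}
A plane generator requires a chain of eight $(-2)$-curves, hence a fiber ${\rm I}_9$ or ${\rm II}^*$. A conic generator requires a connected negative definite configuration of at least seven $(-2)$-curves, hence a fiber with at least eight components. This bounds the degrees with $q(D)>0$. In case (ii) we have $d(D)\leq4$. There the $(-2)$-curves of $\Theta\cup D^\perp$ form a tree with at least seven vertices and at most one branch vertex. So their fiber has type ${\rm IV}^*$ or has at least eight components. The other cases are immediate.
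\end{proof}

The three bounds are attained by $X_{9111}$, $X_{8211}$ and $X_{4422}$ respectively. By \cite{MP} these surfaces are determined by their reducible fibers, which are ${\rm I}_9$, ${\rm I}_8\,{\rm I}_2$ and $2{\rm I}_4\,2{\rm I}_2$. We now describe their generators. The notation is local to each surface, and we denote a $(-2)$-curve by its variable.

\subsection{The surface $X_{4422}$}
On $\pp^1\times\pp^1$ use the homogeneous coordinates $(\cos\alpha:\sin\alpha)$ and $(\cos\beta:\sin\beta)$. Let $\theta$ be the angle of $45^\circ$. For $j,k\in\zz$ and odd $r$, consider the bihomogeneous forms
\begin{gather*}
Y_j=\sin(\alpha-j\theta),\qquad Z_k=\sin(\beta-k\theta),\\
U_r=\sin(\alpha+\beta-r\theta),\qquad V_r=\sin(\alpha-\beta-r\theta).
\end{gather*}
They change sign when the index increases by $4$. Blow up the eight points $Y_j=Z_k=0$ with $j+k$ odd, and let $a_{jk}$, with indices modulo $4$, define the exceptional curves. The strict transforms are defined by
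\begin{gather*}
Y_j=y_j\prod_ka_{jk},\qquad Z_k=z_k\prod_ja_{jk},\\
U_r=u_r\prod_{j+k\equiv r}a_{jk},\qquad V_r=v_r\prod_{j-k\equiv r}a_{jk}.
\end{gather*}
The reducible fibers are $y_0z_0y_2z_2$, $y_1z_1y_3z_3$, $u_1u_3$ and $v_1v_3$, so this is $X_{4422}$. By Theorem \ref{gen} its Cox ring is generated by these twelve variables and the eight $a_{jk}$.

\subsection{The surface $X_{8211}$}
Blow up the four torus fixed points of $\pp^1\times\pp^1$. The boundary is a cycle $\bar y_0,z_0,\dots,\bar y_3,z_3$, where the $\bar y_i$ are exceptional and indices are taken modulo $4$. Put $f_i=z_{i-1}\bar y_i^2z_i$, and blow up the four points $\bar y_i=f_{i-1}+f_{i+1}=0$. This gives sections $P_i$, defined by $a_i$, and $\bar y_i=a_iy_i$. We have
\begin{gather*}
f_i=a_i^2y_i^2z_{i-1}z_i,\qquad U_i:=f_{i-1}+f_{i+1}=a_ia_{i+2}u_i,\\
B_i:=U_0U_1-f_{i+2}f_{i+3}=a_{i+2}a_{i+3}z_ib_i,
\end{gather*}
which defines $u_i=u_{i+2}$ and $b_i$. The reducible fibers are $\prod y_iz_i$ and $u_0u_1$, so this is $X_{8211}$.

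The conic classes with connected orthogonal are $Q_i=F+P_i+P_{i+1}-z_i$. The element $b_i$ has degree $Q_i$ and does not vanish on $P_i$. So the $18$ elements $a_i,y_i,z_i,b_i,u_0,u_1$ are minimal generators.

\subsection{The surface $X_{9111}$}
Resolve the cubic surface $x_0x_1x_2=w^3$, and blow up the three base points of the pencil spanned by $w$ and $x_0+x_1+x_2$. The fiber $w=0$ is a cycle of nine curves, so this is $X_{9111}$. Let $\{i,j,k\}=\{0,1,2\}$. Let $y_i$ be the strict transform of the line $w=x_i=0$, and let $a_i$ define the section $P_i$ which meets it. Let $y_i,y_{ik},y_{ki},y_k$ be consecutive in the cycle. Then
\begin{gather*}
x_i=a_i^3y_i^3y_{ij}^2y_{ik}^2y_{ji}y_{ki},\qquad T:=x_0+x_1+x_2=a_0a_1a_2t,\\
B_j:=x_i+x_k=a_jy_{ik}y_{ki}b_j,\qquad C_{ik}:=B_j^2+x_ix_j=a_j^2a_ky_{ik}^2y_{ki}c_{ik},
\end{gather*}
which defines $t$, $b_j$ and $c_{ik}$. Their degrees are $F$ and
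\[
Q_j=F+P_i+P_k-y_{ik}-y_{ki},\qquad L_{ik}=2F+2P_i+P_k-2y_{ik}-y_{ki}.
\]
These are all the conic and plane classes with connected orthogonal. Indeed $L_{ik}$ contracts $P_i$ and the whole cycle except $y_{ik}$. Neither $b_j$ nor $c_{ik}$ vanishes on $P_i$, so we obtain $22$ minimal generators.

\begin{remark}
The arXiv version of \cite{AGL} lists three plane generators for $X_{9111}$. There are six, because the chain starting at each section can run along the cycle in either direction.
\end{remark}

\begin{theorem}\label{three}
The Cox rings of $X_{4422}$, $X_{8211}$ and $X_{9111}$ have $20$, $18$ and $22$ minimal generators, and $54$, $20$ and $54$ minimal relations. The relations are obtained from the identities of Section 5 as follows: replace each symbol by its monomial in the generators, and divide by the greatest common divisor of the terms.
\end{theorem}
\begin{proof}
The identities are checked by expanding the definitions, so they give elements of $I$. On these surfaces the reducible fibers are cycles and the sections are disjoint. So by the Theorem the minimal relations arise in four ways.
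\begin{enumerate}
\item From $F$ and the conic classes with at least three reducible members. Such a conic class has a member with exactly three components, $2P+\Theta+\Theta'$ or $P+\Theta+P'$.
\item From case (ii). As $\Theta$ meets at most two $(-2)$-curves, one connected component of $D^\perp$ is a single section $P$. Then $D-P$ is a conic or plane class with connected orthogonal, and $(D-P)\cdot P=1$.
\item From case (iii), where $q'=0$. Here $D=F+P+P'$, the components met by $P$ and $P'$ cut one cycle into two non-empty arcs, and every other $(-2)$-curve meets $P$ or $P'$. Then $b(D)=1$.
\item From the remaining pairs of generators, not of degree $F$, with intersection number at least two. Each pair gives one relation.
\end{enumerate}

On $X_{4422}$ only (1) occurs. There are $48$ divisors $2P+\Theta+\Theta'$ and $32$ divisors $P+\Theta+P'$. All $80$ appear in Table \ref{t1}, whose last five blocks contain $8$, $16$, $16$, $8$ and $32$ of them. In each of these conic pencils the displayed members already satisfy $\sum(m_i-1)=8$, so there are no others. For each of them, and for $|F|$, the table gives $\nu-2$ independent relations.

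On $X_{8211}$ the pencil of $2P_i+y_i+u_i$ has a member with seven components, hence only two reducible members. The two pencils of $P_i+u_i+P_{i+2}$ have three each. The candidates for (2) are the eight classes $Q_i+P_{i+2}$ and $Q_i+P_{i+3}$. Case (3) gives the four classes $F+P_i+P_{i+1}=Q_i+z_i$. Case (4) gives the six products $b_ib_j$ with $i\neq j$. These are the degrees in Table \ref{t2}.

On $X_{9111}$ case (1) does not occur. The candidates for (2) are the nine classes $Q_j+P_j$ and $L_{ik}+P_k$. Case (3) gives the three classes $F+P_i+P_k$. Case (4) gives the twelve products $a_jc_{ik}$ and $y_{ik}c_{ik}$, and the thirty products of two distinct conic or plane generators other than the $b_jc_{ik}$. These are the degrees in Table \ref{t3}.

It remains to check independence modulo $\n I$. In the degrees (1) we have $(\n I)_D=0$. The other relations contain distinct quadratic monomials, except for those coming from $T=x_j+B_j$. In these, the two monomials on the right lie in different linkage classes with respect to $P_i$. So the relation is non-zero in $V$ by the proof of Proposition \ref{count}. Thus our relations form a basis of $I/\n I$.
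\end{proof}

\section{The Cox rings}
The last column of each table gives the number of distinct relations.

\begin{table}[h]
\[
\begin{array}{l|c}
U_1U_3=2Y_1Y_3Z_1Z_3-2Y_0Y_2Z_0Z_2&1\\
V_1V_3=2Y_1Y_3Z_1Z_3+2Y_0Y_2Z_0Z_2&1\\ \midrule
\sqrt2\,Y_i=Y_{i-1}+Y_{i+1},\quad \sqrt2\,Z_i=Z_{i-1}+Z_{i+1}\quad(i=1,2)&4\\ \midrule
U_{j+k}=-Y_{j+2}Z_k-Y_jZ_{k+2}&4\\
V_{j-k}=Y_{j+2}Z_k-Y_jZ_{k+2}&4\\ \midrule
U_{j+k}=\sqrt2\,(Y_jZ_{k-1}-Y_{j+1}Z_k)&8\\
V_{j-k}=\sqrt2\,(Y_{j+1}Z_k-Y_jZ_{k+1})&8\\ \midrule
U_{j+k}V_{j-k}=2Y_{j-1}Y_{j+1}Z_k^2-2Y_j^2Z_{k-1}Z_{k+1}&8\\ \midrule
Y_{j+2}V_{j-k+2}-Y_jU_{j+k}=2Y_{j-1}Y_{j+1}Z_{k+2}&8\\
Z_{k+2}V_{j-k+2}-Z_kU_{j+k}=2Y_{j+2}Z_{k-1}Z_{k+1}&8
\end{array}
\]
\caption{The surface $X_{4422}$; here $0\leq j,k\leq3$ and $j+k$ is odd.}\label{t1}
\end{table}

\begin{table}[h]
\[
\begin{array}{l|l|c}
\text{Identity}&\text{Left side after division}&\\ \midrule
U_i=f_{i-1}+f_{i+1}&a_ia_{i+2}u_i&2\\
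B_i=U_0U_1-f_{i+2}f_{i+3}&z_ib_i&4\\
B_i=f_{i+1}U_{i+1}+f_if_{i+3}&a_{i+2}b_i&4\\
B_i=f_iU_i+f_{i+1}f_{i+2}&a_{i+3}b_i&4\\
B_iB_{i+1}=f_{i+1}U_iU_{i+1}^2+f_if_{i+2}f_{i+3}^2&b_ib_{i+1}&4\\
B_iB_{i+2}=U_0U_1(f_{i+1}f_{i+2}+f_if_{i+3})+f_0f_1f_2f_3&b_ib_{i+2}&2
\end{array}
\]
\caption{The surface $X_{8211}$; here $i\in\zz/4\zz$.}\label{t2}
\end{table}

\begin{table}[h]
\[
\begin{array}{l|l|c}
\text{Identity}&\text{Left side after division}&\\ \midrule
T=x_j+B_j&a_ia_kt&3\\
B_j=x_i+x_k&a_jb_j&3\\
C_{ik}=B_j^2+x_ix_j&a_kc_{ik}&6\\
C_{ik}=x_iT+x_kB_j&a_jc_{ik}&6\\
C_{ik}=B_jT-x_jx_k&y_{ik}c_{ik}&6\\
B_iB_k=x_jT+x_ix_k&b_ib_k&3\\
B_kC_{ik}=x_iT^2+x_jx_k^2&b_kc_{ik}&6\\
B_iC_{ik}=x_kB_jT+x_ix_jT+x_ix_jx_k&b_ic_{ik}&6\\
C_{ik}C_{ki}=B_j^3T+x_ix_j^2x_k&c_{ik}c_{ki}&3\\
C_{ik}C_{ij}=x_iT^3-x_ix_jx_kT+x_j^2x_k^2&c_{ik}c_{ij}&3\\
C_{ik}C_{jk}=x_k^2T^2+x_ix_j(T+x_k)^2&c_{ik}c_{jk}&3\\
C_{ik}C_{ji}=x_iB_kT^2+x_jx_kB_jT+x_ix_jx_k^2&c_{ik}c_{ji}&6
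\end{array}
\]
\caption{The surface $X_{9111}$; here $\{i,j,k\}=\{0,1,2\}$.}\label{t3}
\end{table}

\clearpage
\end{document}
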